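\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand\P{\mathbf{P}}
\newcommand\E{\mathbf{E}}
\newcommand\Var{\mathbf{Var}}
\newcommand\A{\mathcal{A}}
\newcommand\cH{\mathcal{H}}
\newcommand\cG{\mathcal{G}}
\newcommand\cI{\mathcal{I}}
\newcommand\fS{\mathfrak{S}}
\newcommand\bS{\mathbf{S}}
\newcommand\bF{\mathbf{F}}
\newcommand\HL{\mathrm{HL}}
\newcommand\eps{\varepsilon}

\begin{document}

\title[A sharp threshold for a series of Erd\H{o}s]{A sharp Hardy--Littlewood threshold for the convergence of an alternating series of Erd\H{o}s}
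\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{11N05, 40A05}

\begin{abstract}
Tao showed that $\sum_{n} (-1)^n n/p_n$ converges if the prime tuples conjecture holds, with a power saving, for tuples of size up to $(\log\log x)^5$. We determine how much uniformity such an implication requires. It is enough to have the conjecture for tuples of size at most $M(x)$ and diameter at most $M(x)\log x$, with relative error $e^{-M(x)}$, where $\int^\infty \frac{dt}{t\log t\sqrt{M(t)}}<\infty$. Thus any exponent greater than $2$ can replace $5$, and Kuperberg's conjecture suffices in its original form. The integral condition is optimal in each of size, diameter and error. In particular, there is a set of integers that obeys the conjecture with exponent $2$ and a square root error term, and whose alternating series diverges.
\end{abstract}

\maketitle

\section{Introduction}

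Write $p_1<p_2<\dots$ for the primes. Erd\H{o}s \cite[E7]{guy} asked the following.

\begin{question}\label{q}
Is the series $\sum_{n=1}^\infty \frac{(-1)^n n}{p_n}$ convergent?
\end{question}

Only a conditional answer is known. We set up the relevant hypotheses for an arbitrary infinite set $\A=\{a_1<a_2<\dots\}$ of positive integers, with counting function $\pi_\A(x)\coloneqq|\A\cap[1,x]|$. If $\cH$ is a set of $k$ nonnegative integers occupying $\nu_p$ residue classes modulo each prime $p$, put
$$ \fS(\cH)\coloneqq\prod_p\frac{1-\nu_p/p}{(1-1/p)^k}$$
and
$$\Delta_\A(x,\cH)\coloneqq\#\{1\le n\le x: n+\cH\subset\A\}-\fS(\cH)\int_2^x\frac{dy}{\log^k y}.$$
The Hardy--Littlewood conjecture \cite{hl} predicts that this is small when $\A$ is the set $\mathcal P$ of primes.

\begin{conjecture}[Prime tuples conjecture with exponent $\alpha$]\label{conj}
There are $\eps,C>0$ such that $|\Delta_{\mathcal P}(x,\cH)|\le Cx^{1-\eps}$ whenever $x\ge10$, $\cH\subset[0,\log^2x]$ and $1\le|\cH|\le(\log\log x)^\alpha$.
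\end{conjecture}

Kuperberg \cite[Conjecture 1.3]{kuperberg} stated this with $\alpha=3$.\footnote{Her statement is restricted to $\fS(\cH)>0$. If $\fS(\cH)=0$, the number of $n$ with $n+\cH\subset\mathcal P$ is at most $|\cH|$.} Tao \cite{tao} assumed the stronger case $\alpha=5$ and deduced that the series converges, the tail from $N$ onwards being $O((\log\log N)^{-0.1})$. He also sketched an extension in which $-1$ is replaced by any $z\neq1$ on the unit circle.

We work with a more flexible hypothesis. Throughout, $M$ is a nondecreasing function, defined for large $x$, with $1\le M(x)\le\log x$.

\begin{definition}
The set $\A$ \emph{obeys} $\HL(M)$ if, for all large $x$ and all $\cH\subset[0,M(x)\log x]$ of cardinality $1\le k\le M(x)$,
$$|\Delta_\A(x,\cH)|\le e^{-M(x)}\,(1+\fS(\cH))\,\frac{x}{\log^kx}.$$
\end{definition}

The strength of this hypothesis will be measured by
$$\cI_M(N)\coloneqq\int_N^\infty\frac{dt}{t\log t\,\sqrt{M(t)}}.$$

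\begin{theorem}\label{main}
Suppose that $\cI_M$ is finite and that $\A$ obeys $\HL(M)$. Then $\sum_n z^nn/a_n$ converges for every $z\ne1$ with $|z|=1$, and for large $N$
$$\sum_{n\ge N}\frac{z^nn}{a_n}\ll_z\cI_M(N).$$
\end{theorem}

Conjecture \ref{conj} implies $\HL(M)$ for the primes with $M(x)=(\log\log x)^\alpha$. So Question \ref{q} has a positive answer if the conjecture holds for \emph{some} $\alpha>2$, and the tail is then $O((\log\log N)^{1-\alpha/2})$. This covers Kuperberg's conjecture as she stated it. Under Tao's hypothesis it improves the exponent $0.1$ in the rate to $3/2$. No power saving in $x$ is needed: for instance $M(x)=(\log\log x)^2(\log\log\log x)^3$ is allowed.

Our second result shows that the theorem is best possible.

\begin{theorem}\label{counter}
Suppose that $\log\log x\le M(x)\le(\log x)^{1/3}$ for large $x$. There is a set $\A$ with the following properties, the first two of which hold as $x\to\infty$ uniformly for $\cH\subset[0,\exp(\sqrt{\log x})]$ of cardinality $1\le k\le(\log x)^{1/3}$.
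\begin{itemize}
\item[(i)] If $k\le M(x)$, or if $\cH\subset[0,M(x)\log x]$, then $|\Delta_\A(x,\cH)|\le x^{1/2+o(1)}$.
\item[(ii)] In all cases, $|\Delta_\A(x,\cH)|\le e^{-M(x)}\fS(\cH)\,x/\log^kx+x^{1/2+o(1)}$.
\item[(iii)] There is $c>0$ such that for large $N$ and all $N'\ge N^4$,
$$\sum_{n=N}^{N'}\frac{(-1)^nn}{a_n}\ge c\int_{N^4}^{N'}\frac{dt}{t\log t\,\sqrt{M(t)}}-O\left(\frac1{\log N}\right).$$
\end{itemize}
\end{theorem}

With $M(x)=(\log\log x)^2$ we get a set that obeys the analogue of Conjecture \ref{conj} for $\alpha=2$ and every $\eps<1/2$, and whose series diverges to $+\infty$. With $M(x)=(\log\log x)^\alpha$ and $\alpha>2$ we see that the rate $(\log\log N)^{1-\alpha/2}$ is attained. Together the two theorems give a characterization in which size, diameter and error vary independently.

\begin{corollary}\label{iff}
Let $M_1,M_2,M_3\ge1$ be nondecreasing functions with $M_1(x)\le(\log x)^{1/3}$, $M_2(x)\le\log x$ and $M_3(x)\le\frac13\log x$ for large $x$. Consider the sets $\A$ such that
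\begin{equation}\label{three}
|\Delta_\A(x,\cH)|\le e^{-M_3(x)}(1+\fS(\cH))\frac{x}{\log^kx}
\end{equation}
for all large $x$ and all $\cH\subset[0,M_2(x)\log x]$ of cardinality $1\le k\le M_1(x)$. The series $\sum_n(-1)^nn/a_n$ converges for every such set if and only if $\cI_M$ is finite for $M=\min(M_1,M_2,M_3)$.
\end{corollary}

We do not settle Question \ref{q} unconditionally. Nor is Theorem \ref{counter} evidence against convergence for the primes. It shows that below the threshold, and within the stated ranges, a proof must use some property of the primes other than the tuple counts.

The proof of Theorem \ref{main} keeps the outline of \cite{tao}. Van der Corput's inequality reduces matters to intervals of length $\lambda\log x$. The hypothesis then transfers the problem, by the method of moments as in Gallagher \cite{gallagher}, to the random sieve of Banks, Ford and Tao \cite{bft}. In \cite{tao} the parity bias in such an interval is bounded by $O(\lambda^{-1/2})$. We stop the sieve early and reach the correct density by independent thinning. This replaces an oscillating expectation by a positive one, which decays exponentially in $\lambda$ up to a negligible term. The random sieve is also combined with concentration estimates and interval sieve bounds in \cite{bft} and by Jha \cite{jha}. Jha obtains Poisson asymptotics for growing $\lambda$, but assumes the conjecture for tuples larger than any power of $\log\log x$.

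Theorem \ref{counter} starts from the classical fact that fair coins, conditioned on the parity of the number of heads, remain independent on every proper subset. In a similar spirit, Benjamini, Kozma and Romik \cite{bkr} showed that a random walk with $k$-wise independent steps need not equidistribute in residue classes. We impose such a constraint on every other block of length about $M\log x$, choosing it so that the sum of $(-1)^{\pi_\A(n)}$ over the next block is nonnegative. Short tuples cannot detect this, but it turns square root fluctuations into a drift of density $M^{-1/2}$.

Implied constants are absolute unless a subscript indicates otherwise, although the meaning of ``large'' may depend on $M$ and $\A$. Intervals used as index sets consist of integers, and random objects are usually written in boldface.

\section{Reduction to the counting function}

For the primes, the following lemma is essentially the equivalence proved in \cite[\S2, \S4]{tao}, where the case $z=-1$ is credited to Said.

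\begin{lemma}\label{parts}
Suppose that
\begin{equation}\label{pnt}
\pi_\A(t)=\frac t{\log t}+O\left(\frac t{\log^2t}\right)
\end{equation}
for large $t$. If $|z|=1$ and $z\ne1$, then for large $N\le N'$,
$$\sum_{n=N}^{N'}\frac{z^nn}{a_n}=\frac z{z-1}\int_{a_N}^{a_{N'}}\frac{z^{\pi_\A(t)}}{t\log t}\,dt+O_z\left(\frac1{\log N}\right).$$
\end{lemma}

\begin{proof}
Put $b_n=n/a_n$, so that $b_n\ll1/\log n$. Then
$$(1-z)\sum_{n=N}^{N'}z^nb_n=z^Nb_N-z^{N'+1}b_{N'}+\sum_{n=N}^{N'-1}z^{n+1}(b_{n+1}-b_n)$$
and
$$b_{n+1}-b_n=\frac1{a_{n+1}}-\int_{a_n}^{a_{n+1}}\frac{\pi_\A(t)}{t^2}\,dt.$$
The terms $z^{n+1}/a_{n+1}$ contribute $O_z(1/a_N)$ by Abel summation. In the integral we have $z^n=z^{\pi_\A(t)}$. Replacing $\pi_\A(t)/t^2$ by $1/(t\log t)$ costs $O(1/\log N)$ in total, by \eqref{pnt}.
\end{proof}

\section{Proof of the main theorem}

We will prove the following estimate.

\begin{proposition}\label{parity}
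Suppose that $\A$ obeys $\HL(M)$. If $x$ is large, $x\le x'\le2x$, $|z|=1$ and $z\ne1$, then
$$\sum_{x<n\le x'}z^{\pi_\A(n)}\ll\frac{x}{|1-z|\sqrt{M(x)}}.$$
\end{proposition}

Let us first deduce Theorem \ref{main}. By monotonicity,
$$\frac{\log\log x}{2\sqrt{M(x)}}\le\cI_M\bigl(\exp(\sqrt{\log x})\bigr),$$
so the finiteness of $\cI_M$ forces
\begin{equation}\label{Mlarge}
M(x)\ge(\log\log x)^2\quad\text{for large }x.
\end{equation}
The case $\cH=\{0\}$ of $\HL(M)$ therefore gives \eqref{pnt}. By Proposition \ref{parity} and partial summation, for $x\le x'\le 2x$,
$$\int_x^{x'}\frac{z^{\pi_\A(t)}}{t\log t}\,dt\ll_z\frac1{\log x\sqrt{M(x)}}\ll\int_{x/2}^x\frac{dt}{t\log t\sqrt{M(t)}}.$$
Summing over $x=2^ja_N$ bounds the integral in Lemma \ref{parts} by $O_z(\cI_M(a_N/2))$, uniformly in $N'$. We have $a_N/2\ge N$, and $\cI_M(N)\ge1/\log N$ because $M(t)\le\log t$. Theorem \ref{main} now follows from Cauchy's criterion.

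To prove the proposition we need three facts about the random sieve of \cite{bft}. Choose independent uniform residue classes $\mathbf r_p\bmod p$. For $w\ge2$, let $\bS_w$ be the set of integers that avoid $\mathbf r_p\bmod p$ for every $p\le w$. Its density is
$$V(w)\coloneqq\prod_{p\le w}\left(1-\frac1p\right)\sim\frac{e^{-\gamma}}{\log w},$$
and $\P(\cH\subset\bS_w)=\prod_{p\le w}(1-\nu_p/p)$. If $\cH$ has cardinality $k$ and diameter at most $w$, then $\nu_p=k$ for $p>w$. Since $1-k/p\le(1-1/p)^k$, we get
\begin{equation}\label{ss-upper}
\fS(\cH)V(w)^k\le\P(\cH\subset\bS_w).
\end{equation}
If in addition $w\ge2k^2$, the factors of $\fS(\cH)$ with $p>w$ are $1+O(k^2/p^2)$, and so
\begin{equation}\label{ss-asymp}
\P(\cH\subset\bS_w)=\fS(\cH)V(w)^k\left(1+O(k^2/w)\right).
\end{equation}

The first fact is a variance bound. For $k=1$ it goes back to Hausman and Shapiro \cite{hs}.

\begin{lemma}\label{var}
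For any finite interval $I$ and finite set $\cH$,
$$\Var\,\#\{n\in I:n+\cH\subset\bS_w\}\le|I|\prod_{p\le w}\left(\Bigl(1-\frac{\nu_p}p\Bigr)^2+\frac{\nu_p^2}p\right).$$
\end{lemma}

\begin{proof}
Let $P=\prod_{p\le w}p$. The count is $\sum_{n\in I}g(n-\mathbf r)$, where $\mathbf r$ is uniform modulo $P$, $g=\prod_{p\le w}g_p$, and $g_p$ is the indicator function of the complement of $\nu_p$ classes modulo $p$. The mean of $g_p$ is $1-\nu_p/p$, and its other Fourier coefficients have modulus at most $\nu_p/p$. Hence, for $q\mid P$, the Fourier coefficient of $g$ at a reduced fraction $b/q$ has modulus at most
$$c_q\coloneqq\prod_{p\mid q}\frac{\nu_p}p\prod_{p\mid P/q}\left(1-\frac{\nu_p}p\right).$$
By Parseval's identity the variance is at most
$$\sum_{q\mid P,\ q>1}c_q^2\sum_{b=1}^{q-1}\Bigl|\sum_{n\in I}e^{2\pi ibn/q}\Bigr|^2.$$
We may delete complete periods from $I$ in the innermost sum. Parseval's identity modulo $q$ then bounds the sum over $b$ by $q|I|$. Finally, $\sum_{q\mid P}qc_q^2$ is the product in the statement.
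\end{proof}

For $\cH=\{0\}$ the product is $O(V(w))$, so Chebyshev's inequality gives
\begin{equation}\label{cheb}
\P\left(|\bS_w\cap I|<\tfrac12|I|V(w)\right)\ll\frac{\log w}{|I|}.
\end{equation}

The second fact is a form of the negative dependence of balls in bins (see \cite{dr}). We use the convention $0^0=1$.

\begin{lemma}\label{removal}
Let $Z$ be a finite set. Let $\mathbf D_1,\dots,\mathbf D_s$ be independent random subsets of $Z$, each with at most one element, such that $\P(n\in\mathbf D_i)=q_i$ for all $n\in Z$. Then for $0\le t\le1$,
$$\E\,t^{|Z\setminus\bigcup_i\mathbf D_i|}\le\exp\Bigl(-(1-t)|Z|\prod_{i=1}^s(1-q_i)\Bigr).$$
\end{lemma}

\begin{proof}
By continuity we may assume $t>0$. If $N$ points remain before $\mathbf D_s$ is removed, then one of them is lost with probability $Nq_s$. By Bernoulli's inequality, the conditional expectation is
$$t^N\left(1+Nq_s(t^{-1}-1)\right)\le t^N\left(1+q_s(t^{-1}-1)\right)^N=\bigl(1-(1-t)(1-q_s)\bigr)^N.$$
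Induction on $s$ gives the bound $\bigl(1-(1-t)\prod_i(1-q_i)\bigr)^{|Z|}$.
\end{proof}

The third fact removes the factor $(\log k)^k$ from \cite[Theorem 1.2]{kuperberg}.

\begin{lemma}\label{sigma}
There is an absolute constant $C\ge1$ such that for all integers $h\ge2$ and $k\ge0$,
$$\sigma_k(h)\coloneqq\sum_{\cH\subset[1,h],\ |\cH|=k}\fS(\cH)\le\frac{(Ch)^k}{k!}.$$
\end{lemma}

\begin{proof}
By the upper bound sieve \cite[\S3.2]{mv}, any $h$ consecutive integers include $O(h/\log h)$ with no prime factor up to $h$. By the Chinese remainder theorem, $|\bS_h\cap[1,h]|\le ChV(h)$ for every choice of the residue classes. So \eqref{ss-upper} gives
\[\sigma_k(h)\le V(h)^{-k}\,\E\binom{|\bS_h\cap[1,h]|}k\le\frac{(Ch)^k}{k!}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{parity}]
Write $M=M(x)$, $K=\lfloor M\rfloor$ and $H=\lfloor cM\log x\rfloor$, where $c>0$ is a small absolute constant. Put
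$$\Sigma(h)\coloneqq\sum_{x<n\le2x}z^{\pi_\A(n+h)-\pi_\A(n)}.$$
Shifting $n$ by $j\in[1,H]$ changes the sum in the proposition by $O(H)$. Average over $j$, apply Cauchy--Schwarz, extend the range of $n$ to $(x,2x]$ and expand the square. This gives
$$\Bigl|\sum_{x<n\le x'}z^{\pi_\A(n)}\Bigr|^2\ll\frac xH\sum_{0\le h<H}|\Sigma(h)|+xH.$$
It is therefore enough to prove that, for $2\le h\le H$,
\begin{equation}\label{short}
\frac{|\Sigma(h)|}x\ll\exp\left(-\frac{|1-z|^2h}{9\log x}\right)+\frac{\log h}h+e^{-M/10}.
\end{equation}
Indeed, $H\le\log^2x$, so the right-hand side sums over $h$ to $O(|1-z|^{-2}\log x)$.

Fix $h$ and put $\lambda=h/\log x\le cM$. If $c$ is small enough, then
\begin{equation}\label{small}
e^{2C\lambda}\le e^{M/10},\qquad\frac{(2C\lambda)^K}{K!}\le(4eCc)^K\le e^{-M}.
\end{equation}
Apply $\HL(M)$ at $x$ and at $2x$, subtract, and sum over $\cH\subset[1,h]$ using Lemma \ref{sigma}. For $1\le k\le K$ we obtain
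\begin{equation}\label{moments}
\sum_{x<n\le2x}\binom{\pi_\A(n+h)-\pi_\A(n)}k=\sigma_k(h)\int_x^{2x}\frac{dy}{\log^ky}+O\left(xe^{-M}\frac{(C\lambda)^k}{k!}\right).
\end{equation}
This also holds for $k=0$, since $xe^{-M}\ge1$. For any integer $N\ge0$ and $|\zeta|\le1$, Taylor's theorem on the segment from $1$ to $\zeta$ gives
\begin{equation}\label{taylor}
\Bigl|\zeta^N-\sum_{k<K}(\zeta-1)^k\binom Nk\Bigr|\le|\zeta-1|^K\binom NK.
\end{equation}
Take $\zeta=z$ and bound the remainder by the case $k=K$ of \eqref{moments}. By Lemma \ref{sigma} and \eqref{small},
\begin{equation}\label{transfer}
\Sigma(h)=\int_x^{2x}\Phi(y)\,dy+O(xe^{-M/10}),\qquad\Phi(y)\coloneqq\sum_{k<K}\frac{(z-1)^k\sigma_k(h)}{\log^ky}.
\end{equation}

Fix $y\in[x,2x]$ and set
$$Q=x^{1/4},\qquad\mathbf N=|\bS_Q\cap[1,h]|,\qquad\rho=\frac1{V(Q)\log y}.$$
Mertens' theorem gives $\rho=e^\gamma/4+o(1)$, so $\frac13\le\rho\le\frac12$. By \eqref{ss-asymp}, for $k\le K$,
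$$\rho^k\,\E\binom{\mathbf N}k=\frac{\sigma_k(h)}{\log^ky}\left(1+O(K^2/Q)\right),$$
and $K^2/Q\le x^{-1/5}\le e^{-M/5}$. Now use \eqref{taylor} with $\zeta=1+\rho(z-1)$, together with Lemma \ref{sigma} and \eqref{small}, to get
\begin{equation}\label{model}
\Phi(y)=\E\,\zeta^{\mathbf N}+O(e^{-M/10}).
\end{equation}
The point is that $\zeta$ lies strictly inside the unit disc. Indeed $|\zeta|^2=1-\rho(1-\rho)|1-z|^2$, so $1-|\zeta|\ge|1-z|^2/9$.

Condition on $Z=\bS_h\cap[1,h]$. Each prime $h<p\le Q$ removes at most one point of $Z$, and removes any given point with probability $1/p$. By Lemma \ref{removal} and \eqref{cheb},
$$\E\,|\zeta|^{\mathbf N}\le\exp\left(-\tfrac12(1-|\zeta|)hV(Q)\right)+O\left(\frac{\log h}h\right).$$
Since $V(Q)\ge2/\log x$, this combines with \eqref{transfer} and \eqref{model} to give \eqref{short}.
\end{proof}

\begin{remark}
The proposition uses $\HL(M)$ only through \eqref{moments}. So it is enough to have the Hardy--Littlewood estimates after summing over the tuples of each size in $[1,h]$.
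\end{remark}

\section{Optimality}

We construct the set in Theorem \ref{counter} one dyadic interval at a time. Let $M$ be as in that theorem, let $X$ be a large power of two, and put
$$m=\lceil M(X^3)\rceil,\qquad D=\exp(\sqrt{3\log X}).$$
Thus $\log\log X\le m\ll(\log X)^{1/3}$. A \emph{tuple} will mean a set $\cH\subset[0,D]$ of cardinality $1\le k\le(3\log X)^{1/3}$. It is \emph{small} if $k\le m$ or $\cH\subset[0,3m\log X]$. There are $X^{o(1)}$ tuples, and each has $\fS(\cH)\le V(D)^{-k}=X^{o(1)}$ by \eqref{ss-upper}.

\begin{proposition}\label{step}
Given any $\A\cap[1,X]$, one can choose $\A\cap(X,2X]$ so that the following hold.
\begin{itemize}
\item[(a)] Uniformly for all tuples $\cH$ and all $X\le y\le2X-D$,
$$\#\{X<n\le y:n+\cH\subset\A\}=(1+\theta)\,\fS(\cH)\int_X^y\frac{dt}{\log^kt}+O(X^{1/2+o(1)}),$$
where $|\theta|\le e^{-2m}$, and $\theta=0$ if $\cH$ is small.
\item[(b)] We have
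$$\sum_{X<n\le2X}\frac{(-1)^{\pi_\A(n)}}{n\log n}\gg\frac1{\sqrt m\log X}.$$
\end{itemize}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{counter}]
Apply the proposition to each large power of two in turn. Let $x$ and $\cH$ be as in the theorem. If $x^{1/3}\le X\le x$, then $\cH$ is a tuple at scale $X$, we have $m\ge M(x)$, and $\cH$ is small in the situation of (i). Sum (a) over these $X$. The values of $n\le x$ not covered are those up to $2x^{1/3}$, and $O(D)$ more for each $X$. They contribute at most $x^{1/3+o(1)}$ to both the count and the main term. This proves (i). Since $\int_{x^{1/3}}^x\log^{-k}t\,dt\le2x/\log^kx$, it also proves (ii).

By (i) the estimate \eqref{pnt} holds, so Lemma \ref{parts} applies. By (b), for $X=2^j$,
$$\int_X^{2X}\frac{(-1)^{\pi_\A(t)}}{t\log t}\,dt\gg\frac1{j\sqrt{M(8^j)}}\ge\int_{8^j}^{8^{j+1}}\frac{dt}{t\log t\sqrt{M(t)}}.$$
Sum over the $j$ with $[2^j,2^{j+1}]\subset[a_N,a_{N'}]$. The corresponding intervals $[8^j,8^{j+1}]$ cover $[N^4,N']$. The two leftover pieces of $[a_N,a_{N'}]$ contribute $O(1/\log N)$, and (iii) follows.
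\end{proof}

\begin{proof}[Proof of Corollary \ref{iff}]
The condition \eqref{three} implies $\HL(M)$, so Theorem \ref{main} gives one direction. Suppose that $\cI_M$ is infinite, and put $M'(x)=\max(M(x),\log\log x)$. Then $\cI_{M'}$ is infinite too: otherwise \eqref{Mlarge} would hold for $M'$, forcing $M'=M$ for large $x$. Apply Theorem \ref{counter} to $M'$. The series diverges by (iii).

For $k\le M_1(x)$ we have $e^{-M_3(x)}x/\log^kx\ge x^{2/3-o(1)}$. So \eqref{three} follows from (i) at those $x$ where $M_1(x)\le M'(x)$ or $M_2(x)\le M'(x)$. At every other $x$ we have $M_3(x)\le M'(x)$, and \eqref{three} follows from (ii).
\end{proof}

It remains to prove Proposition \ref{step}. We choose $\A\cap(X,2X]$ at random, show that (a) is very likely, and show that (b) holds in expectation.

\medskip\noindent\emph{The construction.}
Let $\ell$ be the power of two with $120m\log X\le\ell<240m\log X$, and put
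$$R=\lceil D\rceil+2\ell,\qquad w=9R,\qquad Q=X^{1/2}.$$
Then $\log w\asymp\sqrt{\log X}$ and $1\le V(Q)\log X\ll1$.

For primes $p\le w$ we use the random sieve $\bS_w$. For $w<p\le Q$ we replace the residue class by a hard-core process in the style of Mat\'ern \cite{matern}, which has only short range dependence. Choose $q_p$ with $q_p(1-q_p)^{2R}=1/p$. This is possible because the left-hand side vanishes at $0$ and exceeds $1/(9R)$ at $1/(2R+1)$. Give each integer a \emph{$p$-mark} independently with probability $q_p$. Let $\mathbf D_p$ be the set of $p$-marked integers with no other $p$-marked integer within distance $R$. Each integer lies in $\mathbf D_p$ with probability $1/p$, and a set of diameter at most $R$ contains at most one element of $\mathbf D_p$. Put
$$\bS\coloneqq\bigl((X,2X]\cap\bS_w\bigr)\setminus\bigcup_{w<p\le Q}\mathbf D_p.$$

For $n\in(X,2X]$ let $\rho(n)=1/(V(Q)\log n)$. This equals $e^\gamma/2+o(1)$, so it lies in $[0.8,0.9]$. Give $n$ the \emph{label} ``free'' with probability $2-2\rho(n)\ge1/5$, and the label ``forced'' with probability $2\rho(n)-1$. Also give $n$ a fair \emph{coin}. All residue classes, marks, labels and coins are independent. The \emph{free} and \emph{forced elements} are the elements of $\bS$ with these labels, and $\bF$ denotes the set of free elements.

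The set $\A\cap(X,2X]$ consists of all the forced elements and the free elements whose coins show heads, subject to one modification. Divide $(X,2X]$ into \emph{cells} of length $2\ell$. Each cell has a left half $B=(b-\ell,b]$ and a right half $B'=(b,b+\ell]$. Call $B$ \emph{active} if
\begin{itemize}
\item[(A1)] $|\bS_w\cap B|\ge\frac12\ell V(w)$, and
\item[(A2)] the first and last quarters of $B$ each contain at least $m$ free elements.
\end{itemize}
Treat the cells from left to right, and in each cell put
$$\mathbf W\coloneqq\sum_{n\in B'}(-1)^{|\A\cap(b,n]|}.$$
If $B$ is active, ignore the coin of its last free element. Instead, include or exclude that element so that $\pi_\A(b)$ is even if $\mathbf W\ge0$ and odd if $\mathbf W<0$. Then
\begin{equation}\label{gain}
\sum_{n\in B'}(-1)^{\pi_\A(n)}=|\mathbf W|\quad\text{whenever $B$ is active}.
\end{equation}

\medskip\noindent\emph{Counting tuples.}
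Let $\cG_u$ be the $\sigma$-algebra generated by $(\mathbf r_p)_{p\le w}$ and by the marks, labels and coins of the integers up to $u$. Fix a tuple $\cH$ and an integer $X<n\le2X-D$. Write $T=n+\cH$, and let $\mathbf Y_n$ be the indicator of the event $T\subset\A$. The cells meeting $T$ lie in $(n-2\ell,n+R]$. Hence $\mathbf Y_n$ is $\cG_{n+2R}$-measurable. Moreover, given $\bS_w$, the free and forced elements of these cells are independent of $\cG_{n-2R}$. We claim that
\begin{equation}\label{cond}
\E(\mathbf Y_n\mid\cG_{n-2R})=(1+\theta_n)\,1_{T\subset\bS_w}\,\beta(n),
\end{equation}
where $|\theta_n|\le e^{-2m}$, $\theta_n=0$ if $\cH$ is small, and
$$\beta(n)\coloneqq\prod_{w<p\le Q}\left(1-\frac kp\right)\prod_{h\in\cH}\rho(n+h).$$

To see this, first condition on all residue classes, marks and labels, and on the coins to the left of the first cell meeting $T$. Reveal $\A$ cell by cell, taking the right half of each cell first. At each stage $\A\cap\bF\cap B'$ is a uniformly random subset of $\bF\cap B'$. The same is true in $B$ if $B$ is not active. If $B$ is active, then $\A\cap\bF\cap B$ is uniform among the subsets of $\bF\cap B$ whose cardinality has a prescribed parity. It therefore contains a given proper subset of size $j$ with probability $2^{-j}$, and contains all of $\bF\cap B$ with probability $0$ or $2\cdot2^{-|\bF\cap B|}$.

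Let $\mathbf J$ be the number of active $B$ with $\bF\cap B\subset T$, and let $\mathbf M=1_{T\subset\bS}\,2^{-|T\cap\bF|}$. We have shown that the conditional expectation of $\mathbf Y_n$ equals $\mathbf M$ if $\mathbf J=0$, and always lies in $[0,2^{\mathbf J}\mathbf M]$. So it differs from $\mathbf M$ by at most $(2^{\mathbf J}-1)\mathbf M$. Averaging over the marks and labels gives
$$\E(\mathbf M\mid\cG_{n-2R})=1_{T\subset\bS_w}\,\beta(n).$$
If $B$ is active, then by (A2) the set $\bF\cap B$ has more than $m$ elements and diameter greater than $\ell/2>3m\log X$. Thus $\mathbf J=0$ for small tuples, and \eqref{cond} holds for them.

For a general tuple, fix $\bS_w\supset T$. Consider a collection of $j\ge1$ left halves that meet $T$ and obey (A1). Let $Z$ be the set of elements of $\bS_w\setminus T$ in their union. Then $2^{\mathbf J}-1$ is at most the number of such collections for which $Z\cap\bF=\emptyset$. Since $\ell V(w)\gg\sqrt{\log X}$, we have
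$$|Z|\ge\tfrac12j\ell V(w)-k\ge\tfrac13j\ell V(w).$$
Also $Z\cup T$ has diameter at most $R$. Condition on $T\subset\bS$ and on the labels in $T$, which determines $\mathbf M$. The sets $\mathbf D_p\cap Z$ remain independent, each has at most one element, and each contains a given point of $Z$ with probability $1/(p-k)$. We have
$$\prod_{w<p\le Q}\left(1-\frac1{p-k}\right)=\frac{V(Q)}{V(w)}\left(1+O(k/w)\right)\ge\frac{V(Q)}{2V(w)}.$$
By Lemma \ref{removal}, the conditional probability that $Z\cap\bF=\emptyset$ is at most
$$\E\,(4/5)^{|Z\cap\bS|}\le\exp\left(-\frac{j\ell V(Q)}{30}\right)\le e^{-4jm}.$$
At most $k\le\log X\le e^m$ left halves meet $T$. Summing over all collections gives $|\theta_n|\le(1+e^{-4m})^k-1\le e^{-2m}$, which proves \eqref{cond}.

As $n$ runs through a residue class modulo $4R$, the variables $\mathbf Y_n-\E(\mathbf Y_n\mid\cG_{n-2R})$ are martingale differences bounded by $1$. By Azuma's inequality, any given partial sum is at most $X^{1/2}\log X$ in modulus, except with probability $2\exp(-\frac12\log^2X)$. Take a union bound over tuples, residue classes and endpoints. With probability $1-O(1/X)$ we have, for all $\cH$ and $y$,
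\begin{equation}\label{azuma}
\sum_{X<n\le y}\mathbf Y_n=\sum_{X<n\le y}(1+\theta_n)\,1_{n+\cH\subset\bS_w}\,\beta(n)+O(RX^{1/2}\log X).
\end{equation}

Next let $\delta=\P(\cH\subset\bS_w)$. The product in Lemma \ref{var} is at most $\exp(O(k^2\log\log w))=X^{o(1)}$. Therefore
$$\E\sum_\cH\sum_I\bigl(\#\{n\in I:n+\cH\subset\bS_w\}-\delta|I|\bigr)^2\le X^{1+o(1)},$$
where $I$ runs over the dyadic subintervals of $(X,2X]$ of all lengths. Every initial segment of $(X,2X]$ is a disjoint union of $O(\log X)$ such intervals. By Markov's inequality, with probability $1-O(1/\log X)$ we have, for all $\cH$ and $y$,
$$\#\{X<n\le y:n+\cH\subset\bS_w\}=\delta(y-X)+O(X^{1/2+o(1)}).$$
The function $\beta$ is decreasing and at most $1$. By \eqref{ss-asymp},
$$\delta\beta(n)=\P(\cH\subset\bS_Q)\prod_{h\in\cH}\rho(n+h)=\frac{\fS(\cH)}{\log^kn}\left(1+O\left(\frac{k^2}Q+\frac{kD}X\right)\right).$$
So partial summation gives
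$$\sum_{X<n\le y}1_{n+\cH\subset\bS_w}\,\beta(n)=\fS(\cH)\int_X^y\frac{dt}{\log^kt}+O(X^{1/2+o(1)}).$$
The summands are nonnegative and $R=X^{o(1)}$. Together with \eqref{azuma}, this shows that (a) holds with probability $1-O(1/\log X)$.

\medskip\noindent\emph{The bias.}
Let $I\subset(X,2X]$ be an interval of length $1\le h\le\ell$, and let $0\le t\le1$. Given $\bS$, the expectation of $t^{|\bF\cap I|}$ is at most $(1-(1-t)/5)^{|\bS\cap I|}$. So Lemma \ref{removal} gives
\begin{equation}\label{free}
\E\bigl(t^{|\bF\cap I|}\bigm|\bS_w\bigr)\le\exp\left(-\frac{(1-t)h}{10\log X}\right)\quad\text{if }|\bS_w\cap I|\ge\tfrac12hV(w).
\end{equation}
By \eqref{cheb}, this last condition fails with probability $O(\sqrt{\log X}/h)$.

Fix a cell $B\cup B'$. Taking $t=1/2$ and $h=\ell/4$, we see that a given quarter of $B$ has fewer than $m$ free elements with probability at most $2^me^{-3m/2}+o(1)=o(1)$. Also (A1) fails with probability $o(1)$. So $B$ is active with probability $1-o(1)$.

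Let $\mathbf L$ be the number of $n\in B$ for which one of $(b-\ell,n]$ and $(n,b]$ contains no free element. Taking $t=0$ in \eqref{free},
\begin{equation}\label{edge}
\E\,\mathbf L\ll1+\sum_{h=1}^\ell\left(e^{-h/(10\log X)}+\frac{\sqrt{\log X}}h\right)\ll\log X.
\end{equation}
We claim that
\begin{equation}\label{cell}
\E\sum_{n\in B\cup B'}(-1)^{\pi_\A(n)}\ge\E\bigl(|\mathbf W|\,1_{B\text{ active}}\bigr)-2\,\E\,\mathbf L.
\end{equation}
Condition on everything except the coins in this cell. If $B$ has no free element, then $\mathbf L=\ell$ and the sum is at least $-2\mathbf L$. Otherwise let $s\le s'$ be the first and last free elements of $B$. For $s\le n<s'$, turning over the coin of $s$ changes the sign of $(-1)^{\pi_\A(n)}$, so these terms have mean zero. The other $n\in B$ are those counted by $\mathbf L$. The terms with $n\in B'$ have mean zero for the same reason if $B$ is not active, and they sum to $|\mathbf W|$ by \eqref{gain} if it is. This proves \eqref{cell}.

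To bound $|\mathbf W|$ from below, let $\mathbf f=|\bF\cap B'|$. Cut $B'$ just before each free element, producing intervals $I_0,\dots,I_{\mathbf f}$, of which $I_0$ may be empty. Let $\mathbf c_i=\sum_{n\in I_i}(-1)^{u(n)}$, where $u(n)$ is the number of forced elements in $(b,n]$. Given $\bS$ and the labels, $\mathbf W=\mathbf c_0+\sum_{i\ge1}\pm\mathbf c_i$ with independent uniform signs. By the inequalities of Khintchine and Cauchy--Schwarz, the conditional expectation of $|\mathbf W|$ is
$$\gg\Bigl(\sum_i\mathbf c_i^2\Bigr)^{1/2}\ge\frac{\mathbf C}{\sqrt{\mathbf f+1}},\qquad\mathbf C\coloneqq\sum_i|\mathbf c_i|\le\ell.$$

If $I_i$ contains no forced element then $|\mathbf c_i|=|I_i|$. A given $n\in B'$ lies in such an interval provided that the last element of $\bS\cap(b,n]$ and the first element of $\bS\cap(n,b+\ell]$ are free, whenever they exist. Given $\bS$, this has probability at least $1/25$. Hence $\E\,\mathbf C\ge\ell/25$.

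We also have $\E\,\mathbf f\le\ell V(Q)$. So the event $\mathcal E$ that $B$ is active and $\mathbf f\le100\ell V(Q)$ has probability at least $49/50$. Thus $\E(\mathbf C\,1_{\mathcal E})\ge\ell/50$. On $\mathcal E$ we have $\mathbf f\ll m$, and so
$$\E\bigl(|\mathbf W|\,1_{B\text{ active}}\bigr)\gg\frac\ell{\sqrt m}\asymp\sqrt m\log X.$$
Since $m\to\infty$, this dominates \eqref{edge}, and the left-hand side of \eqref{cell} is $\gg\ell/\sqrt m$.

There are $X/(2\ell)$ cells, and $1/(n\log n)$ varies by $O(\ell/X^2)$ on each. Hence
$$\E\sum_{X<n\le2X}\frac{(-1)^{\pi_\A(n)}}{n\log n}\gg\frac1{\sqrt m\log X}.$$
The sum is always at most $1/\log X$ in modulus. The outcomes for which (a) fails therefore contribute $O(1/\log^2X)$ to this expectation, which is negligible. So some outcome satisfies both (a) and (b). This proves Proposition \ref{step}.\qed

\section{Further questions}

Question \ref{q} remains open. As far as we know, even the bound $\sum_{n\le x}(-1)^{\pi_{\mathcal P}(n)}=o(x)$ has not been proved unconditionally. By Proposition \ref{parity} it follows from $\HL(M)$ for any $M$ tending to infinity. In contrast, Theorem \ref{counter} shows that convergence is not a formal consequence of the tuple counts for each fixed $k$, even with square root errors and shifts up to $\exp(\sqrt{\log x})$. The set constructed there has no multiplicative structure. Can the multiplicative structure of the primes be used to get below the exponent $2$?

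Stronger hypotheses give faster convergence. For example, \cite{bft} considers the estimate $\Delta_{\mathcal P}(x,\cH)\ll x^{1-\kappa}$ for $\cH\subset[0,\log^2x]$ with $|\cH|\le\kappa\log x/(2\log\log x)$. For fixed $0<\kappa\le1/2$, this implies $\HL(M)$ with $M(x)=\kappa\log x/(3\log\log x)$. Theorem \ref{main} then bounds the tail of Erd\H{o}s's series by $O_\kappa(\sqrt{\log\log N/\log N})$. We have not shown that this is optimal for general sets, since Theorem \ref{counter} requires $M(x)\le(\log x)^{1/3}$. For the primes, the heuristic prediction in \cite{tao} is $O(1/\log N)$.

\end{document}
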